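\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Teich}{\mathcal{T}_{g,n}}
\newcommand{\moduli}{\mathcal{M}_{g,n}}
\newcommand{\Mod}{\mathrm{Mod}_{g,n}}
\newcommand{\TeichA}{\widetilde{\mathcal{A}}_{g,n}}
\newcommand{\ModA}{\mathcal{A}_{g,n}}
\newcommand{\TeichD}{\widetilde{\mathcal{D}}_{g,n}}
\newcommand{\ModD}{\mathcal{D}_{g,n}}
\newcommand{\ModF}{\mathcal{F}_{g,n}}
\newcommand{\bfm}{\boldsymbol{m}}
\newcommand{\bfr}{\boldsymbol{r}}
\newcommand{\bft}{\boldsymbol{\tau}}
\renewcommand{\Re}{\operatorname{Re}}
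\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Arf}{Arf}

\title[Turning numbers as coordinates]{Turning Numbers as Coordinates
on Moduli Spaces of Affine and Dilation Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Apisa, Bainbridge and Wang proved that the moduli space of complex
affine surfaces is a holomorphic affine bundle over $\moduli$, trivial
over Teichm\"uller space, and that each stratum of dilation surfaces is
the covering of $\moduli$ by framed surfaces. We give a short proof of
both results. Turning numbers along a symplectic basis are global
coordinates on the fibers, and the dilation surfaces are the integer
points.

We then count the components of the strata directly, correcting the
count stated in genus one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
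\tableofcontents

\section{Introduction}

Let $X$ be a closed Riemann surface of genus $g$ with distinct marked
points $P=(p_1,\dots,p_n)$. An \emph{affine structure} on $(X,P)$ is a
maximal atlas of holomorphic charts $\phi$ on $X\setminus P$, with
transition maps $z\mapsto az+b$, such that in a coordinate $z$ centered
at $p_k$ each $d\phi$ is a branch of $z^{m_k}u(z)\,dz$ with $u$
holomorphic and $u(0)\neq0$. The number $m_k\in\C$ is the \emph{order}
of the cone point $p_k$. Continuing a chart around a loop $\gamma$
multiplies its differential by the \emph{holonomy}
$\chi(\gamma)\in\C^*$. If $\chi$ takes positive real values, the
structure is a \emph{dilation structure}.

The orders always lie in
\[
  H=\Bigl\{\bfm\in\C^n:\ \sum m_k=2g-2\Bigr\},
\]
so we assume that $n\geq1$ or $g=1$. Write $A(X,P)$ for the set of
affine structures and $A(X,P,\bfm)$ for those with orders $\bfm\in H$.
Write $\Omega(X)$ for the holomorphic one-forms on $X$, and
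$\Omega(X,P)$ for the one-forms whose only poles are simple and lie in
$P$.

Fix an oriented surface $\Sigma$ of genus $g$ with marked points
$S=(s_1,\dots,s_n)$. Let $\Teich$ be its Teichm\"uller space, $\Mod$
its pure mapping class group, and $\moduli=\Teich/\Mod$ the quotient
orbifold. We denote by $\TeichA\supset\TeichA(\bfm)\supset\TeichD(\bfm)$
the spaces of marked affine surfaces, of those with orders $\bfm$, and
of the dilation surfaces among them. Their quotients by $\Mod$ are
$\ModA\supset\ModA(\bfm)\supset\ModD(\bfm)$. The purpose of this note is
to reprove the results of Apisa, Bainbridge and Wang \cite{ABW} on these
spaces.

\begin{theorem}[{\cite[Theorem 1.1]{ABW}}]\label{T:affine}
For $\bfm\in H$, the projections of $\TeichA(\bfm)$ and $\TeichA$ to
$\Teich$ are holomorphic affine bundles, modeled on the bundles with
fibers $\Omega(X)$ and $\Omega(X,P)$. Both have global holomorphic
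sections and are trivial.

They descend to holomorphic orbifold affine bundles $\ModA(\bfm)$ and
$\ModA$ over $\moduli$, with fibers $\Omega(X)/\Aut(X,P)$ and
$\Omega(X,P)/\Aut(X,P)$.
\end{theorem}

A \emph{framing} of $X\setminus P$ is a homotopy class of nowhere
vanishing vector fields. It assigns an integer turning number to each
immersed closed curve. Let $F(\bfr)$ be the set of framings of
$\Sigma\setminus S$ for which a small positive loop $\gamma_k$ about
$s_k$ has turning number $r_k$, and let
$\ModF(\bfr)=(\Teich\times F(\bfr))/\Mod$. A dilation surface is framed
by any of its parallel direction fields.

\begin{theorem}[{\cite[Theorems 1.2, 1.3 and Corollary 1.4]{ABW}}]
\label{T:dilation}
Suppose that $\bfm\in H$ and that each $\kappa_k=\Re m_k$ is an integer.
Put $r_k=\kappa_k+1$.
\begin{enumerate}
\item[(a)] $\ModD(\bfm)$ is a real analytic suborbifold of
$\ModA(\bfm)$ and an orbifold covering space of $\moduli$.
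\item[(b)] Passing to the framing gives an isomorphism
$\ModD(\bfm)\to\ModF(\bfr)$ of coverings of $\moduli$.
\item[(c)] The component containing a surface with framing $f$ is an
orbifold $K(\Mod[f],1)$, where $\Mod[f]$ is the stabilizer of $f$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{cf.\ \cite[Theorem 1.5]{ABW}}]\label{T:components}
Let $\bfm$ be as in Theorem~\ref{T:dilation}, and let
$d=\gcd(\kappa_1,\dots,\kappa_n)\geq0$, with $d=0$ if $n=0$. Then
$\ModD(\bfm)$ has
\begin{enumerate}
\item[(a)] one component if $g=0$;
\item[(b)] infinitely many components if $g=1$ and $d=0$;
\item[(c)] one component for each positive divisor of $d$ if $g=1$ and
$d>0$;
\item[(d)] one component if $g\geq2$ and $d$ is odd;
\item[(e)] two components, separated by the Arf invariant of the
framing, if $g\geq2$ and $d$ is even.
\end{enumerate}
\end{theorem}

For $g=1$ and $n>0$, the April 2022 version of \cite{ABW}, to which all
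our references are made, gives the count as Euler's function of $d$.
That statement needs the correction made above: for $\bfm=(2,-2)$ there
are two components, not one. The divisor count is also what follows from
the theorem of Kawazumi \cite{Kawazumi} used there.

Theorems~\ref{T:affine} and~\ref{T:dilation} can be read off from one
statement. An affine structure gives each immersed closed curve a
complex turning number $\tau(\gamma)$, a preferred value of
$\frac1{2\pi i}\log\chi(\gamma)$; see \S\ref{S:turning}. Fix simple
closed curves $a_1,b_1,\dots,a_g,b_g$ in $\Sigma\setminus S$ forming a
standard symplectic basis of $H_1(\Sigma,\Z)$, and put
\[
  \bft_a=\bigl(\tau(a_j)\bigr)_j\in\C^g,\qquad
  \bft=\bigl(\tau(a_j),\tau(b_j)\bigr)_j\in\C^{2g}.
\]

\begin{theorem}\label{T:coordinates}
Let $\pi\colon\TeichA\to\Teich$ be the projection.
\begin{enumerate}
\item[(a)] $(\pi,\bfm,\bft_a)\colon\TeichA\to\Teich\times H\times\C^g$
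is an isomorphism of holomorphic affine bundles.
\item[(b)] $(\pi,\bfm,\Re\bft)$ and $(\pi,\bfm,\Im\bft)$ are real
analytic diffeomorphisms $\TeichA\to\Teich\times H\times\R^{2g}$.
\end{enumerate}
\end{theorem}

A global section of $\TeichA(\bfm)$ is then given by the equation
$\bft_a=0$, and the dilation surfaces by the condition
$\Re\bft\in\Z^{2g}$.

We end the introduction by comparing this with earlier work. Veech
\cite{Veech} showed that $A(X,P,\bfm)$ is an affine space over
$\Omega(X)$. In \cite{ABW} this is proved by extending flat line bundles
over the cone points and mapping them to the Picard group. The space
$\TeichA$ is cut out by a section of a relative Jacobian and shown to be
smooth by a transversality argument. The global section comes from the
vanishing of coherent cohomology on the Stein manifold $\Teich$. None of
these steps is needed here. We use two classical facts about abelian
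differentials, and one fact about families, namely the theorem that
makes the Hodge bundle a vector bundle.

The objects we use are known. Our logarithmic forms are connections with
regular singularities, whose equivalence with affine structures is
treated in \cite{NST} and in the sequel \cite{ABW2} to \cite{ABW}. The
sequel is the closest work to ours. It defines complex turning numbers,
and uses connections to extend the affine bundle to stable curves.
Viewing connections as a hyperplane in a vector space is the device of
Atiyah's extension \cite{Atiyah} and of Deligne's $\lambda$-connections
\cite{Simpson}. Producing cone points with differentials of the third
kind is classical; see \cite{Kokotov} and \cite[Appendix B]{WHW}. The
real part of \eqref{E:shift} below is \cite[Theorem 4.1]{ABW}. The
simplification lies in using turning numbers as coordinates, so that the
global section, the covering and the correspondence with framings all
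come from inverting a matrix of periods.

The orbits of framings were classified by Kawazumi \cite{Kawazumi},
building on Johnson \cite{Johnson}. Rather than quote this, we derive it
in \S\ref{S:orbits} from Lickorish's generators and Euclid's algorithm.
That method is not new: it is used for framings and $r$-spin structures
by Randal-Williams \cite[Theorem 2.9]{RW}, Geiges and Gonzalo
\cite[Proposition 5]{GG}, and Runkel and Szegedy \cite[\S6]{RS}.

\section{Affine surfaces and turning numbers}

In this section $(X,P)$ is a fixed marked surface. We use the following
facts of Riemann; see \cite[Chapters II and III]{FK}.
\begin{enumerate}
\item[(R1)] There is a meromorphic one-form on $X$ with at worst simple
poles and with finitely many prescribed residues, all others being zero,
if and only if these residues sum to zero.
\item[(R2)] The periods along $a_1,\dots,a_g$ give an isomorphism
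$\Omega(X)\to\C^g$. The real parts of the periods along all the
$a_j,b_j$ give an $\R$-linear isomorphism $\Omega(X)\to\R^{2g}$, and so
do the imaginary parts.
\end{enumerate}

\subsection{Logarithmic forms}

Let $T^\times X$ be the bundle of nonzero tangent vectors. A coordinate
$z$ on $X$ gives the coordinates $(z,v)$ to the vector
$v\,\partial/\partial z$. A \emph{logarithmic form} is a meromorphic
one-form on $T^\times X$ which is locally
\begin{equation}\label{E:form}
  \Theta=\lambda\,\frac{dv}{v}+h(z)\,dz,
\end{equation}
where $\lambda$ is constant and $h$ is holomorphic except for at worst
simple poles in $P$. A new coordinate $w(z)$ has fiber coordinate
$\tilde v=w'(z)v$, and
\begin{equation}\label{E:change}
  \frac{d\tilde v}{\tilde v}=\frac{dv}{v}+\frac{w''}{w'}\,dz .
\end{equation}
So the shape \eqref{E:form}, the number $\lambda$ and the residues of
$h\,dz$ do not depend on the coordinate. The logarithmic forms make up a
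vector space $L(X,P)$, in which $\{\lambda=0\}$ is $\Omega(X,P)$.

\begin{prop}\label{P:fiber}
The formula $\Theta=d\log(\phi'(z)v)$, where $\phi$ is any affine chart,
identifies $A(X,P)$ with the hyperplane $\{\lambda=1\}$ in $L(X,P)$, and
the orders with the residues. A tuple $\bfm$ occurs if and only if
$\bfm\in H$. Hence $A(X,P)$ is an affine space over $\Omega(X,P)$, and
for $\bfm\in H$ the set $A(X,P,\bfm)$ is an affine space over
$\Omega(X)$.
\end{prop}

\begin{proof}
The formula says that $h=\phi''/\phi'$. For holomorphic $h$, the local
solutions of this equation are the functions $a\phi+b$, with $a\ne0$ and
$\phi=\int\exp\int h$. So on $X\setminus P$, affine atlases correspond
to forms with $\lambda=1$. Moreover $h-m/z$ is holomorphic at $0$
exactly when $\phi'=z^mu(z)$ with $u$ holomorphic and $u(0)\neq0$.

For existence, take a nonzero meromorphic one-form $\eta=f(z)\,dz$. The
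form $d\log(f(z)v)$ is globally defined, has $\lambda=1$, and has
residue $\ord_p\eta$ at each $p\in X$. The elements of $A(X,P,\bfm)$ are
therefore the forms $d\log(f(z)v)+\alpha$, where $\alpha$ has at worst
simple poles, with residue $m_k-\ord_{p_k}\eta$ at $p_k$ and
$-\ord_p\eta$ at $p\notin P$. These residues sum to $\sum m_k-(2g-2)$,
and (R1) applies.
\end{proof}

Adding $\alpha$ to $\Theta$ multiplies $d\phi$ by $\exp\int\alpha$, so
this is the affine structure on $A(X,P)$ considered in \cite{Veech,ABW}.

\subsection{Turning numbers}\label{S:turning}

Let $\gamma$ be an immersed closed curve in $X\setminus P$. Its velocity
$\dot\gamma$ is a loop in $T^\times X$. The \emph{turning number} of
$\gamma$ for $\Theta\in A(X,P)$ is
\[
  \tau(\gamma)=\tau_\Theta(\gamma)
  =\frac1{2\pi i}\int_{\dot\gamma}\Theta .
\]
Since $\Theta$ is closed, this is invariant under regular homotopy in
$X\setminus P$. The integral is the total change of
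$\log(\phi\circ\gamma)'$ as a chart $\phi$ is continued along $\gamma$.
Thus $2\pi\Re\tau(\gamma)$ is the angle through which the velocity
turns, measured in affine charts, and
\begin{equation}\label{E:hol}
  \chi(\gamma)=e^{2\pi i\tau(\gamma)},\qquad \tau(\gamma_k)=m_k+1 .
\end{equation}
For $\alpha\in\Omega(X,P)$ the definition gives
\begin{equation}\label{E:shift}
  \tau_{\Theta+\alpha}(\gamma)
  =\tau_\Theta(\gamma)+\frac1{2\pi i}\int_\gamma\alpha .
\end{equation}

\begin{cor}\label{C:fiber}
For each $\bfm\in H$, the map $\bft_a\colon A(X,P,\bfm)\to\C^g$ and the
maps $\Re\bft,\Im\bft\colon A(X,P,\bfm)\to\R^{2g}$ are affine
bijections.
\end{cor}

\begin{proof}
By Proposition~\ref{P:fiber} and \eqref{E:shift}, they are affine maps
whose linear parts are nonzero multiples of the isomorphisms in (R2).
\end{proof}

\section{Coordinates on the moduli spaces}

We now let $(X,P)$ vary in the universal curve $\mathcal X\to\Teich$. We
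need the following case of Grauert's theorem
\cite[Theorem I.8.5]{BHPV}.
\begin{enumerate}
\item[(G)] Let $\mathcal X\to B$ be a proper holomorphic submersion of
complex manifolds with fibers $X_t$, and let $E$ be a holomorphic vector
bundle on $\mathcal X$. If $\dim H^0(X_t,E)$ is constant, then these
spaces form a holomorphic vector bundle on $B$. Its holomorphic sections
over $U\subset B$ are the holomorphic sections of $E$ over the preimage
of $U$.
\end{enumerate}

Let $E\to\mathcal X$ be the rank two bundle whose local sections are the
fiberwise forms \eqref{E:form}, with $\lambda$ now allowed to be a
holomorphic function. It has the frame $(dv/v,\,dz)$ away from the
marked points, and the frame $(dv/v,\,dz/z)$ along a marked section
$\{z=0\}$. The transition matrices are holomorphic by \eqref{E:change}.
On a compact fiber $\lambda$ is constant, so $H^0(X,E)=L(X,P)$. By
Proposition~\ref{P:fiber} this space has dimension
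$1+\dim\Omega(X,P)$, which depends only on $g$ and $n$.

By (G), the spaces $L(X,P)$ form a holomorphic vector bundle
$\mathcal L\to\Teich$. The function $\lambda$ and the residues are
holomorphic on $\mathcal L$ and linear on its fibers. Therefore
\[
  \TeichA=\{\lambda=1\}\subset\mathcal L
\]
is a holomorphic affine bundle, modeled on the bundle $\{\lambda=0\}$
with fibers $\Omega(X,P)$. The construction is natural, so $\Mod$ acts
on it by holomorphic affine bundle automorphisms preserving $\bfm$.

\begin{rem}\label{R:unstable}
The cases $(g,n)=(0,1),(0,2),(1,0)$ are included. There $\Teich$ is a
point, or the upper half-plane with the family $\C/(\Z+t\Z)$. The group
$\Aut(X,P)$ is infinite, but its identity component fixes every form in
$\Omega(X,P)$ and every affine structure, since these structures are
given by $d\phi=dz$, $z^m\,dz$ and $e^{cz}\,dz$ respectively. So in all
cases the fiber of $\TeichA$ is $A(X,P)$, and $\Aut(X,P)$ acts on it
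through a finite group.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{T:coordinates}]
First, each turning number $\tau(\gamma)$ is holomorphic on $\TeichA$.
Indeed, let $\Theta_t$ be a local holomorphic section. Cover the loop
$\dot\gamma$ in one fiber by a cyclic chain of polydiscs in the
coordinates $(t,z,v)$, avoiding the marked points. On each polydisc,
$\Theta_t$ has a fiberwise primitive that is holomorphic in all the
variables. Near the point where the loop passes from one polydisc to the
next, the two primitives differ by a holomorphic function of $t$ alone.
The period of $\Theta_t$ is the sum of these differences, so it is
holomorphic in $t$. Since periods are linear in $\Theta$, the claim
follows.

Each of the three maps in the theorem is affine on the fibers of $\pi$,
and bijective on them by Corollary~\ref{C:fiber}. In a local
trivialization it therefore has the form
$(t,x)\mapsto(t,M(t)x+c(t))$ with $M(t)$ invertible. Here $M$ and $c$
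are holomorphic in case (a) and real analytic in case (b). By Cramer's
rule, so is the inverse.
\end{proof}

\begin{rem}
In \cite{ABW}, the complex structure on $\TeichA$ is induced by the map
recording the marked Riemann surface, the orders and the holonomy. It
agrees with ours. That map is
\[
  (\pi,\bfm,e^{2\pi i\bft})\colon
  \TeichA\to\Teich\times H\times(\C^*)^{2g},
\]
which is holomorphic. Composing it with $-\frac1{2\pi}\log|\cdot|$ in
the last $2g$ coordinates gives the diffeomorphism
$(\pi,\bfm,\Im\bft)$. So it has a smooth left inverse, and is a closed
holomorphic embedding.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{T:affine}]
Theorem~\ref{T:coordinates}(a) trivializes $\TeichA$ and identifies
$\TeichA(\bfm)$ with the affine subbundle
$\Teich\times\{\bfm\}\times\C^g$. The equation $\bft_a=0$ in
$\TeichA(\bfm)$ defines a global holomorphic section of both bundles.
The model spaces are given by Proposition~\ref{P:fiber}.

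The quotients by $\Mod$ are orbifold affine bundles, with fibers
$A(X,P,\bfm)/\Aut(X,P)$ and $A(X,P)/\Aut(X,P)$. As $\Aut(X,P)$ acts
affinely through a finite group, it fixes the barycenter of any orbit in
$A(X,P,\bfm)$. Taking this point as the origin identifies $A(X,P,\bfm)$
with $\Omega(X)$, and $A(X,P)$ with $\Omega(X,P)$, equivariantly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dilation}(a)]
By \eqref{E:hol}, $\chi(\gamma)$ is positive exactly when
$\Re\tau(\gamma)\in\Z$. The curves $a_j,b_j,\gamma_k$ generate
$H_1(\Sigma\setminus S,\Z)$, and the condition holds for the $\gamma_k$
by hypothesis. So the diffeomorphism
$(\pi,\Re\bft)\colon\TeichA(\bfm)\to\Teich\times\R^{2g}$ of
Theorem~\ref{T:coordinates}(b) restricts to
\begin{equation}\label{E:lattice}
  \TeichD(\bfm)\cong\Teich\times\Z^{2g}.
\end{equation}
Thus $\TeichD(\bfm)$ is a closed real analytic submanifold which covers
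$\Teich$. It is $\Mod$-invariant, and we pass to the quotient.
\end{proof}

\section{Framings and the components of $\ModD(\bfm)$}

\subsection{The framing of a dilation surface}

For a framing, we again write $\tau$ for its turning numbers, and we
call the integers $x_j=\tau(a_j)$, $y_j=\tau(b_j)$ its
\emph{coordinates}. Two framings differ by a homotopy class of maps
$\Sigma\setminus S\to S^1$, that is, by an element of
$H^1(\Sigma\setminus S,\Z)$. Their turning numbers differ by the values
of this element. Hence the coordinates give an injection
$F(\bfr)\to\Z^{2g}$.

\begin{proof}[Proof of Theorem~\ref{T:dilation}(b) and (c)]
A parallel direction field on a dilation surface is constant in affine
charts. Its turning numbers are therefore the real parts of those in
\S\ref{S:turning}, and it lies in $F(\bfr)$ by \eqref{E:hol}. So the
diffeomorphism \eqref{E:lattice} factors as
\[
  \TeichD(\bfm)\longrightarrow\Teich\times F(\bfr)
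  \longrightarrow\Teich\times\Z^{2g}.
\]
The second arrow is injective, so both are isomorphisms of coverings of
$\Teich$. The first is $\Mod$-equivariant, because its definition
involves no choice of curves. This proves (b).

It follows that the components of $\ModD(\bfm)$ correspond to the
$\Mod$-orbits in $F(\bfr)$, and that the component of $f$ is
$\Teich/\Mod[f]$. As $\Teich$ is contractible, this proves (c).
\end{proof}

\subsection{Orbits of framings}\label{S:orbits}

We have just seen that the coordinates identify $F(\bfr)$ with
$\Z^{2g}$. A mapping class $\psi$ acts by $\tau\mapsto\tau\circ\psi$.
Assume $g\geq1$.

Lickorish's theorem \cite[Theorem 4.13]{FM} says that the mapping class
group of the closed surface $\Sigma$ is generated by the Dehn twists
about a standard system of curves
$a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_{g-1}$. We take our basis from this
system. The curves can be oriented so that $a_j\cdot b_j=1$ and so that
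$a_j-a_{j+1}-c_j$ is the oriented boundary of a pair of pants. We place
$S$ away from the curves and from these pairs of pants.

We use two elementary rules for the turning numbers of a framing; compare
\cite{Chillingworth}. The first is the Poincar\'e--Hopf formula: the
turning numbers of the oriented boundary curves of a compact subsurface
of $\Sigma\setminus S$ add up to its Euler characteristic. It gives
\[
  u_j:=\tau(c_j)=x_j-x_{j+1}+1 .
\]
It also shows that pushing a simple closed curve across $s_k$ changes
its turning number by $\pm(r_k-1)=\pm\kappa_k$. The second rule is that
the Dehn twist $T_c$, with the appropriate handedness, satisfies
\[
  \tau(T_c\gamma)=\tau(\gamma)+(c\cdot\gamma)\,\tau(c).
\]
To see this, note that the twist does not change the turning of an arc
across an annulus about $c$ when it is measured in the product framing,
and that the given framing rotates $-\tau(c)$ times along $c$ relative
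to the product framing.

The twists about $a_j$, $b_j$ and $c_j$ therefore act as follows,
leaving the other coordinates fixed:
\begin{equation}\label{E:moves}
\begin{aligned}
  T_{a_j}&\colon\ y_j\mapsto y_j+x_j,\\
  T_{b_j}&\colon\ x_j\mapsto x_j-y_j,\\
  T_{c_j}&\colon\ (y_j,y_{j+1})\mapsto(y_j+u_j,\ y_{j+1}-u_j).
\end{aligned}
\end{equation}

\begin{lemma}\label{L:d}
\begin{enumerate}
\item[(i)] Adding $d$ to $y_1$ does not change the orbit of a framing.
\item[(ii)] A function of the coordinates modulo $d$ which is invariant
under the moves \eqref{E:moves} is invariant under $\Mod$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_1'$ be obtained by pushing $a_1$ across $s_k$. It is homologous
to $a_1$ in $\Sigma$, and $\tau(a_1')=x_1\pm\kappa_k$. So
$T_{a_1'}T_{a_1}^{-1}$ adds $\pm\kappa_k$ to $y_1$ and fixes the other
coordinates. Since $d$ is an integer combination of the $\kappa_k$, this
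proves (i).

Any $\psi\in\Mod$ is isotopic in the closed surface $\Sigma$ to a word
$\psi_0$ in Lickorish's twists. For a simple closed curve $\gamma$, a
generic isotopy from $\psi(\gamma)$ to $\psi_0(\gamma)$ crosses $S$
finitely many times. Hence
$\tau(\psi\gamma)\equiv\tau(\psi_0\gamma)\pmod d$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:components}]
We count the orbits in $\Z^{2g}$. For $g=0$ this set is a point. For
$g\geq1$, the twists $T_{a_j}$ and $T_{b_j}$ generate the action of
$\mathrm{SL}_2(\Z)$ on the pair $(x_j,y_j)$.

Suppose that $g=1$, and put $e=\gcd(x_1,y_1)$. Euclid's algorithm and
Lemma~\ref{L:d}(i) give
\[
  (x_1,y_1)\sim(e,0)\sim(e,d)\sim(\gcd(e,d),0).
\]
By Lemma~\ref{L:d}(ii), $\gcd(x_1,y_1,d)$ is invariant, so it classifies
the orbits. Its values are all the nonnegative integers if $d=0$, and
the positive divisors of $d$ if $d>0$. This proves (b) and (c).

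Suppose that $g\geq2$. By Euclid's algorithm we may assume that every
$x_j$ is $0$. Then $u_j=1$, so $T_{c_j}^{\pm1}$ transfers one unit
between $y_j$ and $y_{j+1}$, and the orbit is determined by
$\sum y_j$. Transferring units until $y_1=1$, and then applying
$-I\in\mathrm{SL}_2(\Z)$ to $(x_1,y_1)$, lowers this sum by $2$. So the
orbit is determined by the parity of $\sum y_j$. If $d$ is odd,
Lemma~\ref{L:d}(i) changes this parity, which proves (d).

If $d$ is even, consider the Arf invariant \cite{Johnson,Kawazumi},
\[
  \Arf=\sum_{j=1}^g(x_j+1)(y_j+1)\bmod 2 .
\]
The three moves \eqref{E:moves} change the sum by $x_j(x_j+1)$,
$-y_j(y_j+1)$ and $u_j(u_j-1)$, all of which are even. By
Lemma~\ref{L:d}(ii), $\Arf$ is constant on orbits. When every $x_j$ is
$0$ it equals $g+\sum y_j$, so the two parities give different orbits.
This proves (e).
\end{proof}

\begin{thebibliography}{ABW25}

\bibitem[ABW22]{ABW}
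P.~Apisa, M.~Bainbridge and J.~Wang,
\emph{Moduli spaces of complex affine and dilation surfaces},
arXiv:2204.05257, version of April 2022.

\bibitem[ABW25]{ABW2}
P.~Apisa, M.~Bainbridge and J.~Wang,
\emph{Holonomy of affine surfaces}, arXiv:2508.00100.

\bibitem[Ati57]{Atiyah}
M.~F.~Atiyah, \emph{Complex analytic connections in fibre bundles},
Trans. Amer. Math. Soc. \textbf{85} (1957), 181--207.

\bibitem[BHPV]{BHPV}
W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven,
\emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[Chi72]{Chillingworth}
D.~R.~J.~Chillingworth, \emph{Winding numbers on surfaces, I},
Math. Ann. \textbf{196} (1972), 218--249.

\bibitem[FK92]{FK}
H.~M.~Farkas and I.~Kra, \emph{Riemann surfaces}, 2nd ed., Springer,
1992.

\bibitem[FM12]{FM}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups},
Princeton University Press, 2012.

\bibitem[GG10]{GG}
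H.~Geiges and J.~Gonzalo,
\emph{Generalised spin structures on 2-dimensional orbifolds},
arXiv:1004.1979.

\bibitem[Joh80]{Johnson}
D.~Johnson, \emph{Spin structures and quadratic forms on surfaces},
J. London Math. Soc. (2) \textbf{22} (1980), 365--373.

\bibitem[Kaw17]{Kawazumi}
N.~Kawazumi,
\emph{The mapping class group orbits in the framings of compact
surfaces}, arXiv:1703.02258.

\bibitem[Kok09]{Kokotov}
A.~Kokotov,
\emph{Compact polyhedral surfaces of an arbitrary genus and determinants
of Laplacians}, arXiv:0906.0717.

\bibitem[NST23]{NST}
D.~Novikov, B.~Shapiro and G.~Tahar,
\emph{On limit sets for geodesics of meromorphic connections},
J. Dyn. Control Syst. \textbf{29} (2023).

\bibitem[RS18]{RS}
I.~Runkel and L.~Szegedy,
\emph{Topological field theory on $r$-spin surfaces and the Arf
invariant}, arXiv:1802.09978.

\bibitem[RW10]{RW}
O.~Randal-Williams,
\emph{Homology of the moduli spaces and mapping class groups of framed,
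$r$-Spin and Pin surfaces}, arXiv:1001.5366.

\bibitem[Sim97]{Simpson}
C.~Simpson, \emph{The Hodge filtration on nonabelian cohomology},
Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math.
\textbf{62}, Part 2, Amer. Math. Soc., 1997, 217--281.

\bibitem[Vee93]{Veech}
W.~A.~Veech, \emph{Flat surfaces},
Amer. J. Math. \textbf{115} (1993), 589--689.

\bibitem[WHW04]{WHW}
M.~Weber, D.~Hoffman and M.~Wolf,
\emph{An embedded genus-one helicoid}, arXiv:math/0401080.

\end{thebibliography}
\end{document}
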